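\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\Ent}{\operatorname{Ent}}

\title[The voter model with stirring in all dimensions]{The stochastic heat equation as the limit of the voter model with stirring in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a gradient, speed-change exclusion process on $\bb T^d_n$, run at speed $n^2$ and perturbed by a voter model run at speed $a_n\to\infty$. We prove that the density field converges in the Skorohod space to the stochastic heat equation in every dimension, provided $a_n\le n^{\min\{d,2\}-\beta}$ for some $\beta>0$. In dimension one, convergence holds if and only if $a_n/n\to0$.
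\end{abstract}

\maketitle

\section{Introduction}

To derive the fluctuations of a conservative particle system one has to replace local functions by multiples of the density. This step is the Boltzmann--Gibbs principle of Brox and Rost \cite{BR}, see \cite[Chapter 11]{KL}. Away from equilibrium, and in the absence of duality, it was obtained in dimension one by Chang and Yau \cite{CY} and, for a class of exclusion processes in dimension $d\le3$, by Jara and Menezes \cite{JM}.

Jara and Landim \cite{JL} applied the method of \cite{JM} to a speed-change exclusion process perturbed by a voter model of intensity $a_n\le\sqrt{\log n}$. They showed that the density field converges to the stochastic heat equation if $d\le2$. For $d=3$ they obtained the convergence of the finite-dimensional distributions and of the time integral. Recently, Landim and Sethuraman \cite{LS} treated gradient exclusion processes with a non-constant profile, again for $d\le3$, and in a topology of type $L^1$ in time. They list the case $d\ge4$ as an open problem.

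The restriction on the dimension has the same origin in \cite{JM,JL,LS}. The relative entropy of the whole system with respect to a product measure has to be small compared with $n^{d/2}$, and the available bounds are at best of order $n^{d-2}$.

In this article we remove this restriction for the model of \cite{JL}. We also allow $a_n$ to be any subcritical power of $n$, and we prove convergence in the Skorohod space with the optimal Sobolev index.

The entropy of the whole system is never estimated in the proof of the main theorem. We show instead that an event which involves a few small cubes, and which is very unlikely for the product measure, remains very unlikely for the process. This permits us to discard local errors whose norm is a large negative power of $n$. To reach such a precision we alternate two replacements. The first turns products of block averages into rapidly relaxing functions, and the second goes in the opposite direction. Each round gains a fixed power of $n$, while the size of the blocks changes by an arbitrarily small power.

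Several ingredients have precedents. Weighted sums of local entropies go back to Fritz \cite{F}. Their $L^2$ analogue is the cutoff estimate of Janvresse, Landim, Quastel and Yau \cite{JLQY}, used for speed-change exclusion by Gu and Yang \cite{GY}. The logarithmic Sobolev inequality was applied to fluctuations in \cite{CY,LS}. Comparing products of fields with independent random walks is the idea behind the $v$-functions \cite{DP}. The subtraction of a polynomial at each scale is modelled on large-scale regularity in homogenization \cite{AL,AKM}.

\section{Notation and results}

Let $\bb T^d_n=(\bb Z/n\bb Z)^d$ and $\Omega_n=\{0,1\}^{\bb T^d_n}$. Translations act by $(\tau_x\eta)_z=\eta_{x+z}$ and $(\tau_xf)(\eta)=f(\tau_x\eta)$. We write $\eta^x$ for the configuration $\eta$ flipped at the site $x$, and $\eta^b$ for $\eta$ with the values at the two ends of the bond $b$ exchanged. Set $f^b(\eta)=f(\eta^b)$ and $\nabla_bf=f^b-f$.

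The model is the one of \cite{JL}. For $1\le i\le d$, let $c_i\ge\mf c_0>0$ be a cylinder function which does not depend on $\eta_0,\eta_{e_i}$. Assume that there are cylinder functions $h_{i,j}$ such that
\begin{equation}\label{grad}
c_i(\eta)\,[\eta_{e_i}-\eta_0]=\sum_{j=1}^d\{\tau_{e_j}h_{i,j}-h_{i,j}\}(\eta)\;.
\end{equation}
Put $c_b=\tau_xc_i$ for $b=\{x,x+e_i\}$, and define
\[
L^Sf=\sum_bc_b\nabla_bf\;,\qquad
L^Vf(\eta)=\sum_x\sum_{y\sim x}(\eta_y-\eta_x)^2\,[f(\eta^x)-f(\eta)]\;,
\]
where $y\sim x$ means that $x$ and $y$ are neighbours. Given $a_n\to\infty$, let $\eta^n(t)$ be the Markov chain with generator $n^2L^S+a_nL^V$, and $\bb P_\mu$ its law when it starts from $\mu$.

Fix $0<\rho<1$ and $T>0$. Let $\nu$ be the Bernoulli product measure of density $\rho$ on $\Omega_n$, and $\chi=\rho(1-\rho)$. Relative entropy is denoted by $H(\cdot\,|\,\cdot)$. For a cylinder function $f$, $\tilde f(u)$ is its mean under the product measure of density $u$.

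\subsection{The density fluctuation field}
Let $\phi_m(x)=e^{2\pi i m\cdot x}$ and $\gamma_m=1+|m|^2$, $m\in\bb Z^d$. Denote by $\mc H_{-r}$ the space of distributions on $\bb T^d$ with finite norm $\|X\|^2_{-r}=\sum_m\gamma_m^{-r}|X(\phi_m)|^2$. The density field is
\[
X^n_t(F)=\frac1{\sqrt{n^da_n}}\sum_{x\in\bb T^d_n}F(x/n)\,[\eta^n_x(t)-\rho]\;.
\]
Let $\mc A=\sum_{i,j}\tilde h'_{i,j}(\rho)\,\partial^2_{x_i,x_j}$, and let $X$ be the solution of
\begin{equation}\label{she}
\partial_tX_t=\mc AX_t+\sqrt{4d\chi}\;\dot W_t\;,\qquad X_0=0\;,
\end{equation}
where $\dot W$ is a space-time white noise.

\begin{theorem}\label{t1}
Let $d\ge1$ and $r>d/2$. Assume that, for some $0<\beta<1$,
\begin{equation}\label{hyp}
a_n\to\infty\;,\qquad a_n\le n^{\min\{d,2\}-\beta}\;.
\end{equation}
Let $\mu_n$ be probability measures such that $H(\mu_n|\nu)=o(a_n)$ and $H(\mu_n|\nu)=O(\log n)$. Then, under $\bb P_{\mu_n}$, the process $X^n$ converges in law in $D([0,T],\mc H_{-r})$ to the solution of \eqref{she}.
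\end{theorem}

In dimension one, a separate and shorter argument reaches the exact threshold.

\begin{theorem}\label{t1b}
Let $d=1$, $r>5/2$, $a_n\to\infty$ and $H(\mu_n|\nu)=o(a_n)$. The conclusion of Theorem \ref{t1} holds if and only if $a_n/n\to0$.
\end{theorem}

\begin{remark}
The hypotheses of \cite{JL} are $d\le3$, $a_n\le\sqrt{\log n}$, $H(\mu_n|\nu)=o(a_n)$, and $r>(3d+5)/2$ for $d\le2$, $r>8$ for $d=3$. They imply ours, so Theorem \ref{t1} contains both convergence theorems of \cite{JL}.
\end{remark}

\begin{remark}\label{rm1}
The index $r>d/2$ is optimal, since Dirac masses do not belong to $\mc H_{-d/2}$. The exponent in \eqref{hyp} is the critical one. Indeed, $|X^n_t(1)|\le(n^d/a_n)^{1/2}$, so a non-degenerate Gaussian limit requires $a_n=o(n^d)$. Moreover, if $a_n$ is of order $n^2$ the voter model is no longer a perturbation and contributes to the drift, see \eqref{gen}.

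For $d\ge2$ we do not treat the sequences $a_n=n^{2-o(1)}$. Nor do we know how to drop the condition $H(\mu_n|\nu)=O(\log n)$, which is automatic if $a_n=O(\log n)$.
\end{remark}

\subsection{The local estimate}
For $S\subset\bb T^d_n$, let $S^j$ be the set of sites within sup-distance $j$ of $S$. A function or an event is \emph{supported} in $\Lambda$ if it depends only on $(\eta_x:x\in\Lambda)$. Set
\[
\ell=\lfloor n^{\beta/(d+4)}\rfloor\;.
\]

\begin{theorem}\label{t2}
Assume \eqref{hyp}. For all $k$ and $D$ there exists $M$ such that the following holds for $n$ large. If $|S|\le k$ and $E\subset\Omega_n$ is supported in $S^\ell$, then
\[
\nu(E)\le n^{-M}\quad\Longrightarrow\quad\sup_{t\le T}\bb P_\nu[\eta^n(t)\in E]\le n^{-D}\;.
\]
\end{theorem}

Section \ref{sec3} states the Boltzmann--Gibbs principle and outlines its proof. Theorem \ref{t2} is proved in Section \ref{sec4} and the Boltzmann--Gibbs principle in Section \ref{sec5}. Sections \ref{sec6} and \ref{sec7} complete the proofs of Theorems \ref{t1} and \ref{t1b}. Estimates on the exclusion semigroup and on the speed of propagation are postponed to Sections \ref{sec8} and \ref{sec9}. From Sections \ref{sec4}--\ref{sec7} they use only Corollary \ref{loc}.

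\section{Sketch of the proof of Theorem \ref{t1}}\label{sec3}

We work in microscopic time. Let $\epsilon=a_n/n^2$, $\sT=Tn^2$ and $\zeta_s=\eta^n(s/n^2)$, so that $\zeta$ has generator $L=L^S+\epsilon L^V$. Write $\bb P=\bb P_\nu$ and $P_t=e^{tL^S}$. The norms of $L^q(\bb P)$, $L^2(\nu)$ and $\ell^p(\bb T^d_n)$ are denoted by $\|\cdot\|_q$, $\|\cdot\|$ and $|\cdot|_p$.

Throughout, $n$ is large. Constants may depend on the model and on fixed parameters such as $k$ and $q$. They do not depend on $n$, nor on sites, times, scales or Fourier modes. A factor $n^{o(1)}$ is uniform in the same sense.

Let $\omega_x=(\eta_x-\rho)/\sqrt\chi$ and $\omega(F)=\sum_xF(x)\omega_x$. The products $\omega_A=\prod_{x\in A}\omega_x$ form an orthonormal basis of $L^2(\nu)$. The \emph{degree} of $u=\sum_A\hat u(A)\omega_A$ is the largest $|A|$ such that $\hat u(A)\ne0$. A cylinder function $g$ is \emph{reduced} if $\tilde g(\rho)=\tilde g'(\rho)=0$. This is the case for
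\[
g_{i,j}=\chi^{-1/2}\big\{h_{i,j}-\tilde h_{i,j}(\rho)-\tilde h'_{i,j}(\rho)(\eta_0-\rho)\big\}\;.
\]

Taking the covariance of both sides of \eqref{grad} with $\sum_xx_j\eta_x$, the sum running over a large cube, gives $\tilde h'_{i,j}=\delta_{i,j}\,\tilde c_i$. Let $\nabla_iF(x)=F(x+e_i)-F(x)$ and $\Delta_{i,j}F(x)=\nabla_iF(x)-\nabla_iF(x-e_j)$. By \eqref{grad} and a summation by parts,
\begin{equation}\label{gen}
L\,\omega(F)=\omega(\mathsf AF)+\sum_{i,j}\sum_x\Delta_{i,j}F(x)\,\tau_xg_{i,j}\;,\qquad
\mathsf A=\sum_i(\tilde c_i(\rho)+\epsilon)\,\Delta_{i,i}\;.
\end{equation}
The kernel $p_s$ of the random walk generated by $\mathsf A$ satisfies, for $s\le\sT$, the usual bounds
\begin{equation}\label{hk}
|\nabla_ip_s|_1\le\frac C{\sqrt{1+s}}\;,\qquad|\Delta_{i,j}p_s|_1\le\frac C{1+s}\;,\qquad|p_s|_\infty\le\frac C{(1+s)^{d/2}}\;.
\end{equation}
The upper bound in \eqref{hyp} is used through its consequences
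\begin{equation}\label{small}
\epsilon\,\ell^{d+4}\le1\;,\qquad\epsilon\,\ell^d\int_0^\sT|p_s|_\infty\,ds\le C\;.
\end{equation}

We have to show that the double sum in \eqref{gen} is negligible. For a function $\psi$ on $\Omega_n$, let $\Sigma_m\psi=\sum_x\phi_m(x/n)\,\tau_x\psi$.

\begin{theorem}[Boltzmann--Gibbs principle]\label{bg}
Assume \eqref{hyp}. Fix $0<\alpha<1$ and a reduced function $g$. There exists $0<c<\alpha$ such that, for every $q\ge2$ and $n$ large,
\[
\Big\|\int_J\Sigma_mg(\zeta_s)\,ds\Big\|_q\le n^{\alpha-c}\sqrt{n^da_n}
\]
for all $0<|m|\le n^{1-\alpha}$ and all intervals $J\subset[0,\sT]$ of length at most $n^\alpha$.
\end{theorem}

The proof uses the block fields
\[
Y^\sigma_y(f)=\sigma^{-d/2}\sum_{x\in y+B_\sigma}\tau_xf\;,\qquad Y^\sigma_y=Y^\sigma_y(\omega_0)\;,\qquad B_\sigma=\{0,\dots,\sigma-1\}^d\;,
\]
and two classes of functions.
\begin{itemize}
\item A \emph{$(k,\sigma)$-monomial} is a product of at most $k$ fields $Y^\sigma_y$. The sites $y$ are arbitrary and may coincide.
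\item A function $\psi$ is \emph{$(k,\sigma)$-fast} if it has degree at most $k$, is supported in $S^{2\sigma}$ for some $|S|\le k$, and satisfies $\|\psi\|\le1$ and $\|P_{\sigma^2}\psi\|\le\sigma^{-1/4}$.
\end{itemize}
If $g$ is reduced, $Y^\sigma_y(g)$ is a bounded multiple of a fast function. Lemma \ref{lA} estimates monomials by fast functions, with a loss $n^{o(1)}$. Lemma \ref{lB} estimates fast functions by monomials of higher degree, with a gain $\sigma^{-1/8}$. A bounded number of iterations proves Theorem \ref{bg}.

\smallskip\noindent{\bf Some standard facts.}

(F1) \emph{Hypercontractivity} \cite[Chapter 10]{OD}. If $u$ has degree at most $K$, then $\|u\|_{L^q(\nu)}\le C(q,K,\rho)\|u\|$. In particular, $\|uv\|\le C\|u\|\,\|v\|$ for functions of bounded degree.

(F2) \emph{Logarithmic Sobolev inequality} \cite{Y}. Let $\pi$ be the uniform measure on the configurations of a cube of side $\sigma$ with a given number of particles. For every density $f$,
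\[
\int f\log f\,d\pi\le C(d)\,\sigma^2\sum_b\int(\nabla_b\sqrt f)^2\,d\pi\;.
\]
This inequality, and the Poincar\'e inequality which it implies, extend to products of cubes with the same constant.

(F3) \emph{Covering.} If $|S|\le k$ and $j,\sigma\le\sqrt n$, then $S^j$ is covered by at most $Ck(1+j/\sigma)^d$ disjoint cubes of side $\sigma$ contained in $S^{j+\sigma}$. To see this, cut the torus along $d$ coordinate hyperplanes which miss $S^{j+\sigma}$, and use a grid.

\section{Proof of Theorem \ref{t2}}\label{sec4}

\noindent{\bf Local entropy.}
Let $\Pi_\Lambda$ be the conditional expectation under $\nu$ given the configuration in $\Lambda$. Write $\Ent(f)=\int f\log f\,d\nu$ and $I_b(f)=\|\nabla_b\sqrt f\|^2$. Let $N_b$ be the union of $b$ and of the support of $c_b$, and let the integer $\mf r\ge1$ bound its diameter.

Fix a non-empty set $S$ and a scale $\sigma$. Let $j_b$ be the least $j$ such that $N_b\subset S^j$. The weights $w_j=(1-e^{-1/\sigma})e^{-j/\sigma}$, $j\ge0$, add up to one. For a positive density $f$, set $f_j=\Pi_{S^j}f$ and
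\[
\bb H(f)=\sum_jw_j\Ent(f_j)\;,\qquad
\bb I(f)=\sum_b\sum_{j\ge j_b}w_jI_b(f_j)\;,\qquad
U=\frac14\sum_jw_j\log f_j\;.
\]

\begin{lemma}\label{l1}
There are constants $c,C,\sigma_0>0$, independent of $S$ and $f$, such that for $\sigma\ge\sigma_0$,
\[
\int f\,e^{-U}L^Se^U\,d\nu\le-c\,\bb I(f)+\frac C{\sigma^2}\,\bb H(f)\;,\qquad
\int f\,e^{-U}L^Ve^U\,d\nu\le C\,|S|\,\sigma^d\;.
\]
\end{lemma}

\begin{proof}
Fix $b$, and let $\lambda_j=\nabla_b\log f_j$. Let $J_b$ be the set of $j<j_b$ such that $N_b$ meets $S^j$. Then $J_b\subset[j_b-\mf r,j_b)$, and $\lambda_j=0$ for the other $j<j_b$. Put $\theta_j=\mf rw_j/2$, which is at most $1/2$. By convexity,
\[
e^{\nabla_bU}-1\le\sum_{j\ge j_b}\frac{w_j}2\,(e^{\lambda_j/2}-1)+\frac1{2\mf r}\sum_{j\in J_b}(e^{\theta_j\lambda_j}-1)\;.
\]
Multiply by $c_bf$ and integrate. If $j\ge j_b$ we may replace $f$ by $f_j$, and reversibility gives $\int c_bf(e^{\lambda_j/2}-1)\,d\nu\le-(\mf c_0/2)I_b(f_j)$.

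Let $j\in J_b$, and drop the index from $\theta_j,\lambda_j$. We may replace $f$ by $g=\Pi_{S^j\cup N_b}f$. Note that $g\le Cf_j$, because $f_j$ is obtained from $g$ by integrating boundedly many variables. After symmetrization in $\eta\mapsto\eta^b$, the integrand is $c_b/2$ times
\[
g\,(e^{\theta\lambda}-1)+g^b(e^{-\theta\lambda}-1)=(g-g^b)(1-e^{-\theta\lambda})+4g\sinh^2(\theta\lambda/2)\;.
\]
By symmetry assume that $\lambda\ge0$. Then $\lambda\le2(e^{\lambda/2}-1)$, $\sinh(\theta\lambda/2)\le\theta(e^{\lambda/2}-1)$ and $\sqrt{f_j}\,(e^{\lambda/2}-1)=\nabla_b\sqrt{f_j}$. Since $g-g^b\le2\sqrt g\,|\nabla_b\sqrt g|$, the last display is at most
\[
C\theta\,|\nabla_b\sqrt g|\,|\nabla_b\sqrt{f_j}|+C\theta^2(\nabla_b\sqrt{f_j})^2\;.
\]
Let $\mf d_{b,j}=\Ent(g)-\Ent(f_j)=\int g\log(g/f_j)\,d\nu$, which is at least $\|\sqrt g-\sqrt{f_j}\|^2$. By convexity, $I_b(g)\le I^*_b:=I_b(f_{j_b})\le I_b(f_i)$ for all $i\ge j_b$. Hence $\|\nabla_b\sqrt{f_j}\|\le\sqrt{I^*_b}+2\sqrt{\mf d_{b,j}}$. As $w_j\le1/\sigma$, for every $0<\kappa<1$,
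\[
\int c_bf\,(e^{\theta_j\lambda_j}-1)\,d\nu\le Cw_j\Big\{(1+\kappa\sigma)\,I^*_b+\frac{\mf d_{b,j}}{\kappa\sigma}\Big\}\;.
\]

Since $\bb I(f)\ge\sigma\sum_bw_{j_b}I^*_b$, the terms $I_b^*$ are absorbed by the negative part if $\kappa$ is small and $\sigma_0$ is large. For the others, split the bonds into boundedly many classes within which the sets $N_b$ are disjoint. Relative entropy with respect to a product measure is superadditive. Applying this conditionally on the configuration in $S^j$ gives
\[
\sum_{b:\,j\in J_b}\mf d_{b,j}\le C\{\Ent(f_{j+\mf r})-\Ent(f_j)\}\;.
\]
The first assertion follows, because $\sum_jw_j\{\Ent(f_{j+\mf r})-\Ent(f_j)\}\le(e^{\mf r/\sigma}-1)\,\bb H(f)$.

For the voter part, convexity with the weights $w_j/2$ bounds the integral by
\[
d\sum_jw_j\sum_{x\in S^j}\int\sqrt{f_j(\eta)f_j(\eta^x)}\,d\nu\le C\sum_jw_j|S^j|\le C|S|\sigma^d\;.\qedhere
\]
\end{proof}

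Let $\varrho(A)$ be the least $j\ge0$ such that $A\subset S^j$, and define
\[
\|u\|^2_{(\sigma)}=\sum_Ae^{\varrho(A)/\sigma}\,\hat u(A)^2\;.
\]
By the Schwarz inequality,
\begin{equation}\label{interp}
\|u\|^2_{(2\sigma)}\le\|u\|\,\|u\|_{(\sigma)}\;.
\end{equation}
Linearizing Lemma \ref{l1} gives a version of the cutoff estimate of \cite{JLQY}.

\begin{corollary}\label{loc}
For $\sigma\ge\sigma_0$ and $t\le\sigma^2$, we have $\|P_tu\|_{(\sigma)}\le C\|u\|_{(\sigma)}$.
\end{corollary}

\begin{proof}
The derivative of $\bb H(P_tf)$ at $t=0$ is $4\int fL^SU\,d\nu$, and $L^SU\le e^{-U}L^Se^U$. Thus $\bb H(P_tf)\le e^{Ct/\sigma^2}\bb H(f)$. Take $f=1+\kappa u$ with $u$ of mean zero, and let $\kappa\to0$. This shows that $P_t$ is bounded for the norm whose square is $\sum_Ae^{-\varrho(A)/\sigma}\hat u(A)^2$. The dual norm is $\|\cdot\|_{(\sigma)}$, and $P_t$ is symmetric and preserves constants.
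\end{proof}

\noindent{\bf The estimate before an exit time.}
For $\mf a>0$, let $\mc G_t$ be the event that $|Y^\ell_y(\zeta_s)|\le\sqrt{\mf a\log n}$ for all $y$ and all $s<t$.

\begin{proposition}\label{p1}
For all $k,\mf a,D$ there exists $M$ such that, for $n$ large, $\bb P[\mc G_t,\ \zeta_t\in E]\le n^{-D}$ whenever $t\le\sT$, $|S|\le k$, $E$ is supported in $S^\ell$ and $\nu(E)\le n^{-M}$.
\end{proposition}

\begin{proof}
Suppose that $\mc E=\mc G_t\cap\{\zeta_t\in E\}$ has probability larger than $n^{-D}$. Let
\[
\bb Q=(1-n^{-d})\,\bb P[\,\cdot\,|\,\mc E]+n^{-d}\,\bb P\;,
\]
so that $d\bb Q/d\bb P\le n^D$. The density $f^s$ of the law of $\zeta_s$ under $\bb Q$ is positive and Lipschitz in $s$. Let $\bb H_s,\bb I_s,U_s$ be associated with $f^s$ at the scale $\sigma=C_1\ell$, where $C_1\ge1$ is chosen below.

For $s_1<s_2$, the variable
\[
\Xi=U_{s_2}(\zeta_{s_2})-U_{s_1}(\zeta_{s_1})-\int_{s_1}^{s_2}\big(\partial_sU_s+e^{-U_s}Le^{U_s}\big)(\zeta_s)\,ds
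\]
satisfies $\bb E[e^\Xi]=1$. By Jensen's inequality, $\bb E_{\bb Q}[\Xi]\le D\log n$. Moreover, $\bb E_{\bb Q}[U_s(\zeta_s)]=\bb H_s/4$ and $\bb E_{\bb Q}[\partial_sU_s(\zeta_s)]=0$. Lemma \ref{l1} therefore gives
\begin{equation}\label{e1}
\bb H_{s_2}-\bb H_{s_1}\le4D\log n+4\int_{s_1}^{s_2}\Big\{-c\,\bb I_s+\frac C{\sigma^2}\bb H_s+Ck\epsilon\sigma^d\Big\}\,ds\;.
\end{equation}

Fix $s<t$ and $j\le\sqrt n$, and cover $S^j$ by cubes of side $\ell$ as in (F3). The entropy of the marginal of $f^s$ on their union is at least $\Ent(f^s_j)$. It is the sum of the entropy of the particle numbers of the cubes and of the conditional entropy given these numbers.

By (F2), the conditional entropy is at most $C\ell^2\sum_{b:j_b\le j'}I_b(f^s_{j'})$, where $j'=j+\ell+\mf r$. For the other term, recall that a binomial variable with parameters $N,\rho$ takes the value $i$ with probability at least $(N+1)^{-1}\exp\{-(i-N\rho)^2/N\chi\}$. Hence each cube $y+B_\ell$ contributes at most
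\[
\log(\ell^d+1)+\bb E_{\bb Q}[Y^\ell_y(\zeta_s)^2]\le(\mf a+C)\log n\;.
\]
We have $w_j\le e^2w_{j'}$, and the terms $j>\sqrt n$ contribute at most $Cn^de^{-\sqrt n/\sigma}\le1$ to $\bb H_s$. Summing over $j$,
\[
\bb H_s\le C_2\,\ell^2\,\bb I_s+C_3\log n\;,
\]
where $C_2$ does not depend on $C_1$.

Choose $C_1$ large. By \eqref{small}, the integrand in \eqref{e1} is then negative whenever $\bb H_s>C_4\log n$, for some $C_4\ge D$. Since $\bb H_0\le D\log n$, we may apply \eqref{e1} with $s_2=t$ and with $s_1$ the last time in $[0,t]$ at which $\bb H_s\le C_4\log n$. We get $\Ent(f^t_\ell)\le e\,\bb H_t\le C_5\log n$. By the entropy inequality,
\[
\frac12\le\bb Q[\zeta_t\in E]\le\frac{C_5\log n+\log2}{\log(1/\nu(E))}\;,
\]
which is false if $\nu(E)\le n^{-2C_5-1}$.
\end{proof}

\noindent{\bf The exit time.}
Theorem \ref{t2} follows from Proposition \ref{p1} and the next result.

\begin{proposition}\label{p2}
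For every $D$ there exists $\mf a$ such that $\bb P[\mc G_\sT^c]\le n^{-D}$ for $n$ large.
\end{proposition}

\begin{proof}
We claim that there is $c_1>0$, independent of $\mf a$, such that for $n$ large, all $y$ and all $t\le\sT$,
\begin{equation}\label{e2}
\bb P\big[\,\mc G_t\,,\ |Y^\ell_y(\zeta_t)|>\tfrac12\sqrt{\mf a\log n}\,\big]\le n^{-c_1\mf a}\;.
\end{equation}
This suffices. Indeed, if $\mc G_\sT$ fails, let $t$ be the last point of $n^{-d}\bb Z$ not later than the exit time. Then $\mc G_t$ holds. Either the event in \eqref{e2} occurs for some $y$, or the process jumps at least $c\ell^{d/2}$ times in $[t,t+n^{-d}]$. The number of these jumps is dominated by a Poisson variable of bounded mean. A union bound over $t$ and $y$ completes the argument.

To prove \eqref{e2}, let $F=\ell^{-d/2}\mathbf 1_{y+B_\ell}$ and $F_s=p_s*F$. By \eqref{gen},
\[
Y^\ell_y(\zeta_t)=\omega(F_t)(\zeta_0)+\mc M+\sum_{i,j}\mc R_{i,j}\;,\qquad
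\mc R_{i,j}=\int_0^t\sum_x\Delta_{i,j}F_{t-s}(x)\,\tau_xg_{i,j}(\zeta_s)\,ds\;.
\]
Here $\mc M$ is the final value of a martingale with jumps bounded by $C\ell^{-d/2}$. Its predictable quadratic variation is at most
\[
C\int_0^\sT\Big\{\sum_i|\nabla_iF_s|^2_2+\epsilon|F_s|^2_2\Big\}\,ds\le C\;,
\]
by the energy identity, the bound $|F_s|_2^2\le\ell^d|p_s|_\infty$ and \eqref{small}. Also $|F_t|_2\le1$. By the inequalities of Hoeffding and Freedman, $|\omega(F_t)(\zeta_0)+\mc M|$ exceeds $\frac14\sqrt{\mf a\log n}$ with probability at most $n^{-2c_1\mf a}$.

It remains to find $c>0$ such that $\|\mathbf 1_{\mc G_t}\mc R_{i,j}\|_q\le n^{-c}$ for every $q$ and $n$ large. Write $g=g_{i,j}$, $R=\lfloor\ell^{1/8d}\rfloor$ and $\theta=\sqrt R$. We have $\sum_x\Delta_{i,j}F_s(x)=0$ and, by Fourier transform,
\[
\int_0^\infty|\Delta_{i,j}F_s|^2_2\,ds\le C\sum_l|\nabla_lF|^2_2\le C/\ell\;.
\]
By Lemma \ref{dec}, $\mc R_{i,j}$ differs by at most $CR^d\ell^{-1/2}$ in $L^q(\bb P)$ from
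\begin{equation}\label{e3}
\int_{\theta\wedge t}^t\sum_z\Delta_{i,j}p_{t-s}(z-y)\;Y^\ell_z(e^{\theta L}g)(\zeta_{s-\theta})\,ds\;.
\end{equation}

Let $g'$ be the evolution of $g$ at time $\theta$ under the exclusion dynamics restricted to the bonds with $N_b\subset[-2R,2R]^d$. It is bounded and has mean zero. By \eqref{cone}, it differs uniformly from $P_\theta g$ by at most $Cn^de^{-R}$. Taking the voter clocks into account, it differs from $e^{\theta L}g$ by at most $C\epsilon\theta R^d+Cn^de^{-R}$. By \eqref{hk} and \eqref{small}, we may replace $e^{\theta L}g$ by $g'$ in \eqref{e3} at a cost $C\ell^{-1}\log n$.

By Lemma \ref{fast}, $\|Y^\ell_z(g')\|\le C\theta^{-1/8}$. Under $\nu$, the variables $\tau_xg'$ are bounded and have range of dependence $4R$. Hence, for $l\ge3$, the $l$-th cumulant of $Y^\ell_z(g')$ is bounded by
\[
C_l\,\ell^{d-ld/2}R^{d(l-1)}\le C_l\,\ell^{-l/12}\;.
\]
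It follows that $\|Y^\ell_z(g')\|_{L^q(\nu)}\le C_q\,n^{-2c'}$, with $c'>0$ independent of $q$. The $\nu$-probability that $|Y^\ell_z(g')|>n^{-c'}$ thus decays faster than any power of $n$. As $\mc G_t\subset\mc G_{s-\theta}$, Proposition \ref{p1} gives $\|\mathbf 1_{\mc G_t}Y^\ell_z(g')(\zeta_{s-\theta})\|_q\le2n^{-c'}$. By \eqref{hk}, the sum and the integral in \eqref{e3} cost only a factor $C\log n$.
\end{proof}

\begin{corollary}\label{mom}
Fix $k,K,q$. If $u$ has degree at most $K$ and is supported in $S^\ell$ with $|S|\le k$, then $\sup_{s\le\sT}\|u(\zeta_s)\|_q\le n^{o(1)}\|u\|$.
\end{corollary}

\begin{proof}
Let $\|u\|=1$, so that $|u|\le Cn^{dK}$. For $\kappa>0$, (F1) shows that $\nu(|u|>n^\kappa)$ decays faster than any power of $n$. By Theorem \ref{t2}, so does $\bb P[|u(\zeta_s)|>n^\kappa]$.
\end{proof}

\section{The Boltzmann--Gibbs principle}\label{sec5}

Fix $\alpha$, $q$ and $m$ as in Theorem \ref{bg}, and write $\Sigma=\Sigma_m$. For $\psi:\Omega_n\to\bb R$, let
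\[
[\psi]=\sup_J\frac1{n^\alpha\sqrt{n^da_n}}\,\Big\|\int_J\Sigma\psi(\zeta_s)\,ds\Big\|_q\;,
\]
where $J$ runs over the subintervals of $[0,\sT]$ of length at most $n^\alpha$. This is a seminorm. It vanishes on constants because $\sum_x\phi_m(x/n)=0$. Define
\begin{align*}
\mf M(k,\sigma)&=\sigma^{-d/2}\max\{[\Phi]:\Phi\text{ is a $(k,\sigma)$-monomial}\}\;,\\
\mf F(k,\sigma)&=\sigma^{-d/2}\sup\{[\psi]:\psi\text{ is $(k,\sigma)$-fast}\}\;.
\end{align*}
Choose $\delta=\delta(\alpha,\beta,d)>0$ so small that $R=\lfloor n^{18\delta}\rfloor$ satisfies
\begin{equation}\label{R}
2R\le\ell\;,\qquad R^{2d+2}\le n^\alpha\;.
\end{equation}

\subsection{From monomials to fast functions}

\begin{lemma}\label{lA}
For every $k$ there exists $k'$ such that, for $n^\delta\le\sigma\le n^{3\delta}$,
\[
\mf M(k,\sigma)\le n^{o(1)}\{1+\mf F(k',\sigma)\}\;.
\]
\end{lemma}

\begin{proof}
We use induction on $k$, starting from $\mf M(0,\sigma)=0$. Let $\Phi=\prod_{l=1}^kY^\sigma_{y_l}$, and set
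\[
F^l_s=p_s*(\sigma^{-d/2}\mathbf 1_{y_l+B_\sigma})\;,\qquad
Z^l_s=\omega(F^l_s)=\sum_zp_s(z-y_l)Y^\sigma_z\;,\qquad u_s=\prod_{l=1}^kZ^l_s\;.
\]
Since $L$ commutes with translations, for each $t\le\sT$,
\begin{equation}\label{e4}
\Sigma\Phi(\zeta_t)=\Sigma u_t(\zeta_0)+\mc M+\int_0^t\Sigma\big((L-\partial_s)u_s\big)(\zeta_{t-s})\,ds\;,
\end{equation}
where $\mc M$ is the value at $v=t$ of the martingale part of $v\mapsto\Sigma u_{t-v}(\zeta_v)$.

\smallskip\noindent{\it The initial term.}
The function $u_t$ is a convex combination of monomials $\Phi'$. Each $\Sigma\Phi'$ has mean zero and degree at most $k$. Each translate of $\Phi'$ is independent of all but $C\sigma^d$ of the others. By (F1), $\|\Sigma u_t(\zeta_0)\|_q\le C\sigma^{d/2}n^{d/2}$.

\smallskip\noindent{\it The martingale.}
As $|F^l_s|\le1$, an exchange across $\{z,z+e_i\}$ changes $\tau_xu_s$ by at most
\[
C\sum_l|\nabla_iF^l_s(z-x)|\prod_{l'\ne l}\big(1+|\tau_xZ^{l'}_s|\big)\;.
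\]
For a flip at $z$ the same bound holds with $F^l_s$ in place of $\nabla_iF^l_s$. By Corollary \ref{mom}, each moment of the last product is $n^{o(1)}$. Sum over $x$ and use \eqref{hk}. The change of $\Sigma u_s$ has $L^q(\bb P)$ norm at most $n^{o(1)}\sigma^{d/2}(1+s)^{-1/2}$ for an exchange, and $n^{o(1)}\sigma^{d/2}$ for a flip. Since $\epsilon\sT=Ta_n$,
\[
\|\langle\mc M\rangle\|_{q/2}\le n^{o(1)}\sigma^dn^da_n\;,\qquad
\bb E\sum_{v\le t}|\mc M_v-\mc M_{v-}|^q\le n^{o(1)}\sigma^{dq/2}n^da_n\;.
\]
By the Burkholder--Rosenthal inequality, $\|\mc M\|_q\le n^{o(1)}\sigma^{d/2}\sqrt{n^da_n}$.

\smallskip\noindent{\it The drift.}
Expanding the increment of a product,
\begin{equation}\label{e5}
(L-\partial_s)u_s=\sum_l\big((L-\partial_s)Z^l_s\big)\prod_{l'\ne l}Z^{l'}_s+\sum_{|I|\ge2}\Gamma_I\prod_{l\notin I}Z^l_s\;,
\end{equation}
where $I\subset\{1,\dots,k\}$ and
\[
\Gamma_I=\sum_{x,i}(\tau_xc_i)\,(\omega_x-\omega_{x+e_i})^{|I|}\prod_{l\in I}\nabla_iF^l_s(x)+\epsilon\sum_x\sum_{y\sim x}(\omega_y-\omega_x)^{|I|}\prod_{l\in I}F^l_s(x)\;.
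\]
Call \emph{mass} of a linear combination the sum of the absolute values of its coefficients. By \eqref{gen},
\[
(L-\partial_s)Z^l_s=\sum_{i,j,z}\Delta_{i,j}p_s(z-y_l)\,Y^\sigma_z(g_{i,j})\;.
\]
By Lemma \ref{fast} and \eqref{hk}, the first sum in \eqref{e5} is therefore a combination of $(k',\sigma)$-fast functions of mass at most $C/(1+s)$, for a suitable $k'$.

In $\Gamma_I$, expand the convolutions and let the gradients act on $p_s$. We obtain a combination of functions
\[
V=\sigma^{-|I|d/2}\sum_{x\in\bigcap_{l\in I}(z_l+B_\sigma)}\tau_xf\;,
\]
where $f$ belongs to a fixed finite family of cylinder functions. The terms with a non-empty intersection have mass at most $C\mf m(s)$, where
\[
\mf m(s)=(1+s)^{-1}+\epsilon\,\sigma^d\,|p_s|_\infty\;.
\]
Since $|I|\ge2$, the mean $\nu(V)$ is bounded and $\|V-\nu(V)\|\le C\sigma^{-d/2}$. By (F1), the product of $V-\nu(V)$ and a monomial has norm at most $C\sigma^{-d/2}$. It is thus a bounded multiple of a fast function. The part $\nu(V)$ produces monomials with at most $k-2$ factors. Consequently,
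\[
[(L-\partial_s)u_s]\le C\,\mf m(s)\,\sigma^{d/2}\{\mf F(k',\sigma)+\mf M(k-1,\sigma)\}\;.
\]

Integrate \eqref{e4} over $t\in J$. For fixed $s$, the time $t-s$ runs over an interval of length at most $n^\alpha$. Hence
\[
[\Phi]\le n^{o(1)}\sigma^{d/2}+\int_0^\sT[(L-\partial_s)u_s]\,ds\;.
\]
By \eqref{small}, $\int_0^\sT\mf m(s)\,ds\le C\log n$. The induction hypothesis completes the proof.
\end{proof}

\subsection{From fast functions to monomials}

\begin{lemma}\label{lB}
For every $k$ and $0<\upsilon\le\delta$ there exists $K$ such that, for $n^\delta\le\sigma\le n^{3\delta}$,
\[
\mf F(k,\sigma)\le C\sigma^{-1/8}\Big\{1+\max_{\sigma n^{-\upsilon}\le\sigma'\le\sigma n^\upsilon}\mf M(K,\sigma')\Big\}\;.
\]
\end{lemma}

\begin{proof}
Let $\psi$ be $(k,\sigma)$-fast, with associated set $S$. Let $M\ge d$ be given by Theorem \ref{t2} for $k$ and $D=2q(d+1)$. Put
\[
I=\lfloor\upsilon\log_2n\rfloor\;,\qquad\varsigma_i=2^i\sigma\;,\qquad t_i=\sum_{0\le j<i}\varsigma_j^2\;,\qquad\theta=t_I\le n^{8\delta}\le\sqrt R\;.
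\]
Choose $0<\vartheta\le2^{-d-2}$ so small that $(2\vartheta)^I\le n^{-3M}$ for $n$ large. Let $K$ and $\kappa$ be given by Lemma \ref{poly} for $k$ and $\vartheta$.

\smallskip\noindent{\it Step 1: the voter terms.}
Let $L'$ be obtained from $L$ by keeping only the voter terms with $x,y\in S^{2R}$. Each such term is $\epsilon(Q-1)$, where $Q$ substitutes $\eta_y$ for $\eta_x$. The operator $Q$ is bounded in $L^2(\nu)$, and it maps functions supported in $S^j$ to functions supported in $S^{j+1}$. Hence $\|(1-\Pi_{S^{j+1}})Qu\|\le C\|(1-\Pi_{S^j})u\|$. Since
\[
\|u\|^2_{(\varsigma)}=\|u\|^2+\sum_{j\ge0}\big(e^{(j+1)/\varsigma}-e^{j/\varsigma}\big)\,\|(1-\Pi_{S^j})u\|^2\;,
\]
$Q$ is bounded for $\|\cdot\|_{(\varsigma)}$, uniformly in $\varsigma\ge1$. By Duhamel's formula, Corollary \ref{loc} and \eqref{small}, for $i\le I$,
\begin{equation}\label{e6}
\big\|\big(e^{\varsigma_i^2L'}-P_{\varsigma_i^2}\big)u\big\|_{(\varsigma_i)}\le C\epsilon\,\varsigma_i^2R^d\,\|u\|_{(\varsigma_i)}\le\frac CR\,\|u\|_{(\varsigma_i)}\;.
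\end{equation}

\smallskip\noindent{\it Step 2: the expansion.}
Let $u_1=e^{\sigma^2L'}\psi$. By \eqref{interp}, Corollary \ref{loc} and \eqref{e6}, $\|u_1\|_{(\varsigma_1)}\le C\sigma^{-1/8}$. For $1\le i<I$, let $\Phi_i$ be associated by Lemma \ref{poly} with $u_i$ at the scale $\varsigma_i$, and put
\[
u_{i+1}=e^{\varsigma_i^2L'}(u_i-\Phi_i)\;.
\]
We have $\|\Phi_i\|_{(\varsigma_i)}\le C\|u_i\|$. Lemma \ref{poly} and \eqref{e6} thus give $\|u_{i+1}\|_{(\varsigma_{i+1})}\le2\vartheta\|u_i\|_{(\varsigma_i)}$. Therefore, $\Phi_i$ is a combination of $(K,\lfloor\kappa\varsigma_i\rfloor)$-monomials of mass at most $C\sigma^{-1/8}(2\vartheta)^i$, and it is supported in $S^R$. Moreover,
\begin{equation}\label{e7}
u_I=e^{\theta L'}\psi-\sum_{1\le i<I}e^{(\theta-t_i)L'}\Phi_i\;,\qquad\|u_I\|\le n^{-2M}\;.
\end{equation}

\smallskip\noindent{\it Step 3: the remainder.}
For $\theta\le s\le\sT$, let
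\[
\xi(s,x)=\tau_x\psi(\zeta_s)-\sum_{1\le i<I}\tau_x\Phi_i(\zeta_{s-t_i})\;.
\]
By Corollary \ref{mom}, $\|\xi(s,x)\|_{2q}\le n^{o(1)}$. Let $u'$ be defined as $u_I$ in \eqref{e7}, but with the dynamics restricted to $S^{2R}$. It is supported in $S^\ell$. By \eqref{cone}, both $u'-u_I$ and $\bb E[\xi(s,x)|\mc F_{s-\theta}]-\tau_xu'(\zeta_{s-\theta})$ are uniformly bounded by $n^Ce^{-R}$.

The first bound and \eqref{e7} imply that $\nu(|u'|>n^{-M})\le n^{-M}$. The second implies that $\|\tau_xu'(\zeta_{s-\theta})\|_{2q}\le n^{o(1)}$. By Theorem \ref{t2} and the Schwarz inequality,
\begin{equation}\label{e8}
\big\|\,\bb E[\xi(s,x)|\mc F_{s-\theta}]\,\big\|_q\le n^{-M}+n^{o(1)}n^{-D/2q}+n^Ce^{-R}\le2n^{-d}\;.
\end{equation}

\smallskip\noindent{\it Step 4: conclusion.}
Apply Lemma \ref{dec} with $G(s,x)=\mathbf 1_J(s)\phi_m(x/n)$. For $s<\theta$, the centering term in that lemma does not depend on $x$, and it disappears in the sum. For $s\ge\theta$ it is bounded by \eqref{e8}. By \eqref{R},
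\[
[\psi]\le\sum_{1\le i<I}[\Phi_i]+n^{o(1)}R^dn^{-\alpha/2}+2n^{-d/2}\le1+\sum_{1\le i<I}[\Phi_i]\;.
\]
Finally, $\sigma^{-d/2}[\Phi_i]\le C\sigma^{-1/8}(2^{1+d/2}\vartheta)^i\,\mf M(K,\lfloor\kappa\varsigma_i\rfloor)$. The series converges, and the scales $\lfloor\kappa\varsigma_i\rfloor$ lie between $\sigma n^{-\upsilon}$ and $\sigma n^\upsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bg}]
Let $N=\lceil9d/\delta\rceil+1$ and $\upsilon=\delta/(N+1)$. By the two previous lemmas, for every $k$ there is $k''$ such that
\[
\mf F(k,\sigma)\le n^{-\delta/9}\Big\{1+\max_{\sigma n^{-\upsilon}\le\sigma'\le\sigma n^\upsilon}\mf F(k'',\sigma')\Big\}\;,
\]
as long as all the scales lie in $[n^\delta,n^{3\delta}]$. The exponent $\delta/9$ depends neither on $k$ nor on $q$. Start from $\sigma=\lfloor n^{2\delta}\rfloor$ and iterate $N$ times. The scales stay in the required range and the degrees stay bounded. At the last step, use the bound $\mf F\le n^d$, which follows from Corollary \ref{mom}. We obtain $\mf F(k,\sigma)\le3n^{-\delta/9}$.

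By Lemma \ref{fast}, $[Y^\sigma_0(g)]\le C\sigma^{d/2}n^{-\delta/9}$. On the other hand,
\[
\Sigma\,Y^\sigma_0(g)=\Big(\sigma^{-d/2}\sum_{z\in B_\sigma}\phi_m(-z/n)\Big)\,\Sigma g\;.
\]
The prefactor has modulus at least $\sigma^{d/2}/2$, because $\sigma|m|/n\le n^{2\delta-\alpha}\to0$. The theorem follows with $c=\delta/10$.
\end{proof}

\subsection{Dimension one}
In this subsection $d=1$, $a_n=o(n)$ and $H(\mu_n|\nu)=o(a_n)$. We do not assume \eqref{hyp}. Let $\sigma=\lfloor n^{1/2}a_n^{-1/4}\rfloor$. Denote by $\bar\eta_x$ the density in $[x-\sigma,x+\sigma]$ and by $\bar\eta$ the density in the torus.

\begin{lemma}\label{one}
Let $f$ be a cylinder function. For each $x$, let $G_x$ be a function of $\bar\eta$ bounded by $1$, and set $\Psi=\sum_xG_x\{\tau_xf-\tilde f(\bar\eta_x)\}$. With $\bb P_{\mu_n}$-probability at least $1-e^{-n}$,
\[
\sup_{t\le\sT}\Big|\int_0^t\Psi(\zeta_s)\,ds\Big|\le C\,n^{5/2}a_n^{1/4}\;.
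\]
\end{lemma}

\begin{proof}
We may take $G_x$ real. Let $f_\sigma$ be the average of $f$ over the permutations of $[-\sigma,\sigma]$. Then $|f_\sigma-\tilde f(\bar\eta_0)|\le C/\sigma$. At a cost $Cn\sT/\sigma$, we may therefore replace $\Psi$ by $\Psi'=\sum_xG_x\tau_x(f-f_\sigma)$.

A permutation acts on $f$ as a product of boundedly many transpositions. Each of these is a product of nearest-neighbour exchanges which uses each bond at most twice. Hence, for every density $\varphi$,
\[
\Big|\int\Psi'\varphi\,d\nu\Big|\le C\sigma\sum_b\sqrt{I_b(\varphi)}\;.
\]
The Feynman--Kac bound of \cite[Lemma 3.5]{JM}, see also \cite{JL}, gives
\[
\log\bb E\big[e^{\lambda\int_0^t\Psi'(\zeta_s)ds}\big]\le t\sup_\varphi\Big\{\lambda\int\Psi'\varphi\,d\nu+\frac12\int L\varphi\,d\nu-\frac{\mf c_0}2\sum_bI_b(\varphi)\Big\}\;.
\]
Since $\int L\varphi\,d\nu\le C\epsilon n$, the right-hand side is at most $C\sT n(\lambda^2\sigma^2+\epsilon)$. Take $\lambda=\pm\sqrt\epsilon/\sigma$. For $C'$ large, $|\int_0^t\Psi'(\zeta_s)ds|\le C'n^2\sigma\sqrt{a_n}$ outside an event of $\bb P$-probability $2e^{-na_n}$. To conclude, take a union bound over integer times and note that $d\mu_n/d\nu\le e^{Cn}$.
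\end{proof}

\begin{proposition}\label{bg1}
We have
\begin{equation}\label{e9}
\bb E_{\mu_n}\int_0^\sT\sum_x(\bar\eta_x-\rho)^2(\zeta_s)\,ds=o\big(n^2\sqrt{na_n}\big)\;.
\end{equation}
If $g$ is reduced, then $\max_m\sup_{t\le\sT}|\int_0^t\Sigma_mg(\zeta_s)ds|=o(n^2\sqrt{na_n})$ in $\bb P_{\mu_n}$-probability.
\end{proposition}

\begin{proof}
Let $\mc K$ be the mean-zero solution of $-\Delta_{1,1}\mc K=\mathbf 1_{\{0\}}-1/n$, and let $\mc W=\sum_{x,y}\mc K(x-y)\eta_x\eta_y$. Then $\mc W\ge0$, $\mc K(0)\le Cn$ and $2\{\mc K(0)-\mc K(1)\}=1-1/n$. Writing $h=h_{1,1}$,
\[
L^S\mc W=\sum_x\tau_xf+2\bar\eta\sum_x\tau_xh+O(1)\;,\qquad\epsilon L^V\mc W=O(a_n)\;,
\]
where $f=c_1(\eta)(\eta_1-\eta_0)^2-2\eta_0h$. The left-hand side of the first identity has mean zero under every Bernoulli product measure. Dividing by $n$ and letting $n\to\infty$ gives $\tilde f(u)=-2u\tilde h(u)$.

Apply Dynkin's formula to $\mc W$, and Lemma \ref{one} to the two sums. We get
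\[
2\,\bb E_{\mu_n}\int_0^\sT\sum_x(\bar\eta_x-\bar\eta)\,\tilde h(\bar\eta_x)\,ds\le\int\mc W\,d\mu_n+Cn^2\big(a_n+n^{1/2}a_n^{1/4}\big)\;.
\]
As $\tilde h'=\tilde c_1\ge\mf c_0$, the sum on the left is at least $\mf c_0\sum_x(\bar\eta_x-\bar\eta)^2$.

By Hoeffding's inequality and the entropy inequality, in any dimension,
\begin{equation}\label{init}
\sup_m\int n^{-d}\,|\Sigma_m\omega_0|^2\,d\mu_n\le C\{1+H(\mu_n|\nu)\}\;.
\end{equation}
Expanding $\mc W$ in Fourier series, we deduce that $\int\mc W\,d\mu_n\le Cn^2a_n$. Since $\bar\eta$ is a martingale whose predictable quadratic variation is at most $Ca_n/n$, we also have $\bb E_{\mu_n}[(\bar\eta-\rho)^2]\le Ca_n/n$ at all times $s\le\sT$. This proves \eqref{e9}, because $1\ll a_n\ll n$.

The second assertion follows from Lemma \ref{one}, applied to the $n$ distinct modes, and from the bound $|\tilde g(u)|\le C(u-\rho)^2$.
\end{proof}

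\section{Tightness}\label{sec6}

We return to macroscopic time. Assume the hypotheses of Theorem \ref{t1}, or those of Theorem \ref{t1b} together with $a_n=o(n)$. Let $M^n_t(F)$ be the martingale part of $X^n_t(F)$. By \eqref{gen},
\begin{equation}\label{mild}
X^n_t(\phi_m)=e^{-\lambda_n(m)t}X^n_0(\phi_m)+O^n_t(m)+\mc B^n_t(m)\;,
\end{equation}
where $\lambda_n(m)=4n^2\sum_i(\tilde c_i(\rho)+\epsilon)\sin^2(\pi m_i/n)$ and
\[
O^n_t(m)=\int_0^te^{-\lambda_n(m)(t-s)}\,dM^n_s(\phi_m)\;,\qquad
\mc B^n_t(m)=\int_0^te^{-\lambda_n(m)(t-s)}\,b_s(m)\,ds\;.
\]
Here $b_s(m)$ is a linear combination of the variables $(n^da_n)^{-1/2}\Sigma_mg_{i,j}(\eta^n(s))$, with coefficients bounded by $C|m|^2$.

Let $O^{n,N}_t$ be the distribution whose value at $\phi_m$ is $O^n_t(m)\mathbf 1\{|m|\le N\}$. The next result reduces tightness and convergence to finitely many modes.

\begin{proposition}\label{tight}
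For every $\kappa>0$,
\[
\lim_{N\to\infty}\limsup_{n\to\infty}\bb P_{\mu_n}\Big[\sup_{t\le T}\|X^n_t-O^{n,N}_t\|_{-r}>\kappa\Big]=0\;.
\]
\end{proposition}

\begin{proof}
Choose $\alpha>0$ such that $2r(1-\alpha)>d$. By Parseval's identity, the sum of $|X^n_t(\phi_m)|^2$ over any cube of side $n$ is at most $n^d$. Hence, for every configuration,
\[
\sum_{|m|>n^{1-\alpha}}\gamma_m^{-r}\,|X^n_t(\phi_m)|^2\le Cn^{d-2r(1-\alpha)}\to0\;.
\]
From now on $|m|\le n^{1-\alpha}$, so that $\lambda_n(m)$ is comparable to $|m|^2$. By \eqref{init}, $\bb E_{\mu_n}|X^n_0(\phi_m)|^2\to0$ uniformly in $m$. This disposes of the first term in \eqref{mild}, since $\sum_m\gamma_m^{-r}<\infty$.

Consider $\mc B^n$ in the setting of Theorem \ref{t1}, and let $\mf h=n^{\alpha-2}$. Apply Theorem \ref{bg}, Chebyshev's inequality and a union bound over the modes and over the intervals with end points in a polynomially fine grid. Outside an event $\mc E_n$, we have
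\[
\Big|\int_Jb_s(m)\,ds\Big|\le C\,|m|^2\,\mf h\,n^{-c/2}
\]
for all these $m$ and all intervals $J\subset[0,T]$ of length at most $\mf h$, and $\bb P[\mc E_n]$ decays faster than any power of $n$. By the entropy inequality,
\begin{equation}\label{transfer}
\bb P_{\mu_n}[\mc E_n]\le\frac{H(\mu_n|\nu)+\log2}{\log(1/\bb P[\mc E_n])}\to0\;.
\end{equation}
Cut $[0,t]$ into intervals of length $\mf h$, starting from $t$, and integrate by parts in each of them. Outside $\mc E_n$, for $m\neq0$,
\[
|\mc B^n_t(m)|\le C|m|^2\,\mf h\,n^{-c/2}\sum_{j\ge0}e^{-\lambda_n(m)\mf hj}\le Cn^{-c/2}\;,
\]
while $\mc B^n_t(0)=0$. Thus $\mc B^n$ is negligible.

In the setting of Theorem \ref{t1b}, Proposition \ref{bg1} and an integration by parts show that $\sup_{m,t}\gamma_m^{-1}|\mc B^n_t(m)|\to0$ in probability. This suffices because $r>5/2$.

It remains to bound $O^n(m)$ for $|m|>N$. The martingale $M^n(\phi_m)$ has jumps bounded by $C(n^da_n)^{-1/2}$, and its predictable quadratic variation grows at rate at most $C\gamma_m$. Its oscillation on an interval of length $1/\gamma_m$ is therefore bounded in every $L^q(\bb P_{\mu_n})$. Cover $[0,T]$ by $C\gamma_m$ such intervals. Integrating by parts as above, $\sup_t|O^n_t(m)|$ is at most $C$ times the largest of the oscillations. Hence
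\begin{equation}\label{ou}
\bb E_{\mu_n}\Big[\sup_{t\le T}|O^n_t(m)|^2\Big]\le C_q\,\gamma_m^{2/q}\;.
\end{equation}
For $q$ large, $\sum_m\gamma_m^{-r+2/q}$ converges, which completes the proof.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t1b}}\label{sec7}

The necessity of $a_n=o(n)$ in Theorem \ref{t1b} was explained in Remark \ref{rm1}. We keep the hypotheses of the previous section.

\begin{lemma}\label{mart}
For smooth real functions $F_1,\dots,F_p$, the vector $(M^n(F_i))_{i\le p}$ converges in law in $D([0,T],\bb R^p)$ to a Brownian motion with covariance matrix $4d\chi\int F_iF_j\,dx$.
\end{lemma}

\begin{proof}
The jumps vanish uniformly. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, it is enough to prove that the predictable covariations converge in probability. Let $G=F_iF_j$ and $f=\sum_{y\sim0}(\eta_y-\eta_0)^2$, so that $\tilde f(\rho)=4d\chi$. Then
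\[
\langle M^n(F_i),M^n(F_j)\rangle_t=\int_0^tn^{-d}\sum_xG(x/n)\,\tau_xf(\eta^n(s))\,ds+O(1/a_n)\;.
\]
In the setting of Theorem \ref{t1b}, the convergence follows from Lemma \ref{one} and \eqref{e9}.

In the setting of Theorem \ref{t1}, replace $\tau_xf-4d\chi$ by $\ell^{-d/2}Y^\ell_x(f-4d\chi)$, at a cost $O(\ell/n)$. By Corollary \ref{mom}, the resulting integral has norm at most $n^{o(1)}\ell^{-d/2}$ in every $L^q(\bb P)$. The $\bb P$-probability that it exceeds $\ell^{-d/4}$ in absolute value thus decays faster than any power of $n$. We conclude as in \eqref{transfer}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t1b}]
For fixed $m$, $\lambda_n(m)$ converges to the eigenvalue $\lambda(m)$ of $-\mc A$ associated with $\phi_m$. Moreover,
\[
O^n_t(m)=M^n_t(\phi_m)-\lambda_n(m)\int_0^te^{-\lambda_n(m)(t-s)}M^n_s(\phi_m)\,ds\;.
\]
By Lemma \ref{mart}, any finite family of these processes converges in law to the corresponding family of the processes
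\[
\sqrt{4d\chi}\int_0^te^{-\lambda(m)(t-s)}\,dW_s(\phi_m)=X_t(\phi_m)\;.
\]
Thus $O^{n,N}$ converges to the projection of $X$ on the modes $|m|\le N$. The bound \eqref{ou} passes to the limit. These projections therefore converge to $X$ in $C([0,T],\mc H_{-r})$, in probability, as $N\to\infty$. Together with Proposition \ref{tight}, this proves both theorems.
\end{proof}

\section{Estimates on the exclusion semigroup}\label{sec8}

Consider a family of disjoint cubes of side $\sigma'$. Let $\mathsf E$ be the average over the permutations which preserve each cube and fix all other sites. It is an orthogonal projection of $L^2(\nu)$ which preserves the span of the $\omega_A$ with given $|A|$.

Let $\mc D(u)=\sum_b\|\nabla_bu\|^2$, and let $P^E_t$ be the semigroup of the simple exclusion process, for which $c_b=1$. By (F2), $\|(1-\mathsf E)u\|^2\le C\sigma'^2\mc D(u)$. By the spectral theorem, $\|(1-P^E_{\sigma'^2})u\|^2\le C\sigma'^2\mc D(u)$ and $\mc D(P_tu)\le C\|u\|^2/t$. Taking adjoints,
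\begin{equation}\label{gap}
\|P_t(1-\mathsf E)u\|+\|P_t(1-P^E_{\sigma'^2})u\|\le\frac{C\sigma'}{\sqrt t}\,\|u\|\;.
\end{equation}

\begin{lemma}\label{fast}
Let $g$ be reduced, let $\Phi$ be a $(k,\sigma)$-monomial with $\sigma\le\ell$, and let $\psi=Y^\sigma_y(g)\,\Phi$. Then $\|\psi\|\le C$, and $\|P_t\psi\|\le Ct^{-1/8}$ for $1\le t\le\sigma^2$.
\end{lemma}

\begin{proof}
The first bound follows from (F1). For the second we may assume that $t$ is large. Cover the supports of all the factors by disjoint cubes of side $\sigma'=\lceil t^{1/4}\rceil$. By \eqref{gap}, it is enough to show that $\|\mathsf E\psi\|\le Ct^{-1/8}$.

For a factor $Y^\sigma_z$ of $\Phi$, only the cubes which meet the boundary of $z+B_\sigma$ contribute to $(1-\mathsf E)Y^\sigma_z$. Hence $\|(1-\mathsf E)Y^\sigma_z\|\le C(\sigma'/\sigma)^{1/2}\le Ct^{-1/8}$. By (F1) we may replace each factor by $\mathsf EY^\sigma_z$, which can be taken out of $\mathsf E$. By (F1) again, it remains to bound $\|\mathsf EY^\sigma_y(g)\|$.

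A reduced function is a linear combination of functions $\omega_z-\omega_0$ and $\omega_A$ with $|A|\ge2$. In the first case, $\|Y^\sigma_y(\omega_z-\omega_0)\|\le C\sigma^{-1/2}$. In the second, $\mathsf E\omega_{x+A}$ is the average of at least $c\,\sigma'^{2d}$ orthonormal functions. It is orthogonal to $\mathsf E\omega_{x'+A}$ if $|x-x'|>C\sigma'$. Therefore $\|\mathsf EY^\sigma_y(\omega_A)\|^2\le C\sigma'^{-d}\le Ct^{-1/4}$.
\end{proof}

The next lemma gives an arbitrarily strong contraction while the scale only doubles. This is what keeps the scales under control in Lemma \ref{lB}.

\begin{lemma}\label{poly}
For all $k$ and $\vartheta>0$ there exist $K$, $C$ and $0<\kappa<1$ with the following property. Let $|S|\le k$, $C\le\sigma\le\ell$ and $u:\Omega_n\to\bb R$. There is a linear combination $\Phi$ of $(K,\lfloor\kappa\sigma\rfloor)$-monomials, supported in $S^{C\sigma}$ and of mass at most $C\|u\|$, such that
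\[
\|P_{\sigma^2}(u-\Phi)\|_{(2\sigma)}\le\vartheta\,\|u\|_{(\sigma)}\;.
\]
\end{lemma}

\begin{proof}
We choose an integer $N$, then $\kappa$, and then $K$. Let $v=\Pi_{S^{N\sigma}}u$, so that $\|u-v\|_{(2\sigma)}\le e^{-N/4}\|u\|_{(\sigma)}$. By (F3), cover $S^{N\sigma}$ by a bounded number of disjoint cubes of side $\sigma'=\lfloor\kappa\sigma\rfloor$ contained in $\Lambda=S^{(N+1)\sigma}$. Write $\mathsf Ev=\Phi+v'$, where $\Phi$ collects the terms $\omega_A$ with $|A|\le K$.

The function $\Phi$ is symmetric in each cube. It is thus a polynomial of degree at most $K$ in the fields $Y^{\sigma'}_y$ of the cubes. These fields are independent, and their moments converge to the standard Gaussian ones as $\sigma'\to\infty$. The Gram matrix of the monomials therefore converges to a non-singular matrix. For $\sigma$ large, the mass of $\Phi$ is consequently at most $C\|\Phi\|\le C\|u\|$.

We turn to $v'$, and put $s=\sigma'^2$. We have $P^E_{2s}\,\omega_A=\sum_{A'}\mf p(A,A')\,\omega_{A'}$, where $\mf p$ is the symmetric transition kernel at time $2s$ of the simple exclusion process. Liggett's comparison with independent particles \cite[Proposition VIII.1.7]{L} gives
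\[
\sum_{A'\subset\Lambda}\mf p(A,A')\le\prod_{x\in A}\;\sum_{y\in\Lambda}\mf p(\{x\},\{y\})\;.
\]
The projection of $\Lambda$ on the first axis is covered by $k$ intervals of length $O(N\sigma)$. Within distance $O(kN\sigma)$ of any point there is therefore an interval of length $\sigma$ which this projection misses. By the central limit theorem, each factor on the right is at most $1-c$, where $c=c(k,N,\kappa)>0$, provided $\sigma$ is large. By the Schur test,
\[
\|P^E_sv'\|^2=\int v'\,P^E_{2s}v'\,d\nu\le(1-c)^K\|u\|^2\;.
\]

Since $v-\Phi=(1-\mathsf E)v+(1-P^E_s)v'+P^E_sv'$, \eqref{gap} yields
\[
\|P_{\sigma^2}(v-\Phi)\|\le\{C_0\kappa+(1-c)^{K/2}\}\,\|u\|\;.
\]
Here and below $C_0$ does not depend on $N$, $\kappa$, $K$. As $v-\Phi$ is supported in $\Lambda$, $\|v-\Phi\|_{(\sigma)}\le e^{(N+1)/2}\|u\|$. By Corollary \ref{loc} and \eqref{interp},
\[
\|P_{\sigma^2}(u-\Phi)\|_{(2\sigma)}\le C_0\Big(e^{-N/4}+e^{(N+1)/4}\{C_0\kappa+(1-c)^{K/2}\}^{1/2}\Big)\|u\|_{(\sigma)}\;.
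\]
With the parameters chosen in the order indicated, the constant is at most $\vartheta$.
\end{proof}

\section{Finite speed of propagation}\label{sec9}

Construct the process from independent Poisson clocks. Each bond carries a clock of rate $\max_i\|c_i\|_\infty$, with uniform marks which decide whether an exchange is accepted. Each ordered pair of neighbours carries a voter clock of rate $\epsilon$. Let $\mc F_s$ be generated by $\zeta_0$ and by the clocks up to time $s$, and let it be trivial for $s<0$. The dynamics \emph{restricted to $\Lambda$} uses only the clocks whose update involves no site outside $\Lambda$.

Let $|S|\le k$, $R\ge n^{\delta'}$ for some fixed $\delta'>0$, and $1\le\theta\le\sqrt R$. Consider two dynamics which start from the same configuration and have the same restriction to $S^{2R}$. A discrepancy reaches $S^R$ only through a chain of $j\ge cR$ successive rings, each within bounded distance of the previous one. The expected number of such chains before time $\theta$ is at most $n^d(C\theta)^j/j!$. Hence, for $n$ large,
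\begin{equation}\label{cone}
\text{the two dynamics agree on $S^R\times[0,\theta]$ with probability at least }1-n^de^{-R}\;.
\end{equation}

Let $\psi_0,\psi_1,\dots$ be finitely many functions supported in $S^R$, with $\sum_i\|\psi_i\|_\infty\le n^C$, and let $0=t_0\le t_i\le\theta$. Define
\[
\xi(s,x)=\sum_i\tau_x\psi_i(\zeta_{s-t_i})\quad\text{if }s\ge\theta\;,\qquad\xi(s,x)=\tau_x\psi_0(\zeta_s)\quad\text{if }s<\theta\;.
\]
By translation invariance, $\bb E[\xi(s,x)]$ does not depend on $x$.

\begin{lemma}\label{dec}
Let $q\ge2$ and $\mf s=1+\sup_{s\le\sT,\,x}\|\xi(s,x)\|_q$. For every deterministic function $G$,
\[
\Big\|\int_0^\sT\sum_xG(s,x)\big\{\xi(s,x)-\bb E[\xi(s,x)|\mc F_{s-\theta}]\big\}\,ds\Big\|_q
\le C\,\mf s\,R^d\Big(\int_0^\sT|G(s,\cdot)|_2^2\,ds\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Define $\xi'(s,x)$ as $\xi(s,x)$, but with the dynamics restricted to $x+S^{2R}$ from time $(s-\theta)^+$ on. By \eqref{cone}, $\|\xi-\xi'\|_q\le n^Ce^{-R/q}$, so we may replace $\xi$ by $\xi'$.

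Colour the sites with $O(R^d)$ colours so that, within a colour, the sets $x+S^{2R}$ are disjoint. For fixed $s$, the variables $\xi'(s,x)$ of one colour are independent conditionally on $\mc F_{s-\theta}$. For $s<\theta$ this uses that $\nu$ is a product measure.

Fix a colour and $s_0\in[0,\theta)$. The centered variables at the times $s_0+j\theta$, ordered first by $j$ and then by $x$, are martingale differences. By the inequalities of Burkholder and Minkowski, their weighted sum has norm at most
\[
C\,\mf s\,\Big(\sum_{j,x}|G(s_0+j\theta,x)|^2\Big)^{1/2}\;,
\]
where $x$ runs over the colour. Sum over the colours and integrate over $s_0$. The Schwarz inequality produces the factor $C(\theta R^d)^{1/2}\le CR^d$.
\end{proof}

\end{document}
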